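\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\sA}{\mathcal A}
\newcommand{\sI}{\mathcal I}
\newcommand{\sP}{\mathcal P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ol}{\overline}
\newcommand{\iso}{\xrightarrow{\sim}}

\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{defn*}{Definition}

\numberwithin{equation}{subsection}

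\begin{document}

\title{Symmetrically distinguished cycles and invariant theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
O'Sullivan proved that each numerical class on an abelian variety contains
exactly one symmetrically distinguished cycle modulo rational equivalence,
and that these cycles are preserved by sums, products, and pullback and push
forward along homomorphisms. We give a short proof, valid for abelian schemes
over a regular base, which uses classical invariant theory in place of motives
and tensor categories.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A$ be an abelian variety over a field, $CH(A)_\Q$ its Chow ring with
rational coefficients, and $\ol{CH}(A)_\Q$ the quotient by numerical
equivalence. The part of $CH^i(A)_\Q$ on which the multiplication maps $n_A$
act by $n_A^* = n^{2i}$ maps onto $\ol{CH}{}^i(A)_\Q$, and Beauville
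\cite{Bea86} asked whether it does so injectively. A positive answer would
single out one cycle in every numerical class. O'Sullivan \cite{OS} found an
unconditional way of doing this, based on the following notion. We write
$x \times y$ for the exterior product of cycles.

\begin{defn*}
For $\alpha \in CH^i(A)_\Q$ and $m \ge 0$, let
$V_m(\alpha) \subset CH(A^m)_\Q$ be the span of the cycles
\[
p_*(\alpha^{r_1} \times \dots \times \alpha^{r_n}), \qquad n \le m, \quad r_j \ge 0,
\]
with $p:A^n \to A^m$ running over the closed immersions all of whose
components have the form $\pm\pr_j$. The cycle $\alpha$ is
\emph{symmetrically distinguished} if no $V_m(\alpha)$ contains a non-zero
numerically trivial cycle.
\end{defn*}

\begin{thm*}[O'Sullivan]
\mbox{}
\begin{enumerate}
\item
Each class in $\ol{CH}{}^i(A)_\Q$ has exactly one symmetrically
distinguished representative in $CH^i(A)_\Q$.
\item
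Linear combinations of symmetrically distinguished cycles of the same
codimension, and products of symmetrically distinguished cycles, are
symmetrically distinguished.
\item
If $f$ is a homomorphism of abelian varieties, then $f^*$ and $f_*$ send
symmetrically distinguished cycles to symmetrically distinguished cycles.
\end{enumerate}
\end{thm*}

Our purpose is to give a simpler proof. It yields the theorem in the general
form of \cite{OS}, Corollary~6.2.6: for abelian schemes over a regular base,
with coefficients in any field of characteristic $0$, and with rational
equivalence replaced by any coarser non-trivial equivalence relation
(Corollary~\ref{c:main}).

The proof in \cite{OS} translates the problem into one about tensor functors
between categories of motives. It uses Kimura's finite-dimensionality
\cite{Kim}, the splitting theorem of Andr\'e and Kahn \cite{AK}, a unique
lifting theorem for tensor functors, and a separate comparison of the spaces
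$V_m(\alpha)$ with the full system of cycles generated by $\alpha$. We know of
no other proof of the whole theorem. For polynomials in symmetric divisor
classes, the injectivity which it implies was proved differently by Moonen
\cite{Moo}, and Ancona has treated certain algebras of correspondences by
classical invariant theory (see \cite{Anc}, Remarque~7.5).

The proof given here works directly with cycles. Let $H$ be a vector space of
dimension $2\dim A$, and put $G = SL(H)$ and $\Lambda = \bigwedge H$. There
are three steps.
\begin{enumerate}
\renewcommand{\theenumi}{(\arabic{enumi})}
\item
We write down a commutative $G$-algebra $R$ such that the symmetric cycles on
$A^m$ are the $G$-invariants of $R \otimes \Lambda^{\otimes m}$. Numerical
equivalence corresponds to a quotient $\ol R$ of $R$, which is the coordinate
ring of a homogeneous space.
\item
Newton's iteration gives an equivariant section of $R \to \ol R$. The cycles
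with coefficients in its image are symmetrically distinguished.
\item
A symmetric cycle $\alpha$, together with the diagonals of $A^2$ and $A^3$, is
an $R$-point of a representation of $GL(\Lambda^+) \times GL(\Lambda^-)$,
where $\Lambda^\pm$ are the even and odd parts. The values of the covariants
at this point lie in the spaces $V_m(\alpha)$. If $\alpha$ is symmetrically
distinguished, the point therefore satisfies the equations of a single orbit.
To first order, $\alpha$ then differs from the cycle found in (2) by a
derivation of $\Lambda$, and a fact about divisors forces this derivation to
vanish.
\end{enumerate}
The uniqueness given by (3) makes the sections for different abelian varieties
compatible, so that no global construction is needed.

Several of the ideas are due to others. The description of cycles by an
algebra with a reductive group action is O'Sullivan's \cite{OS05}, \cite{OS}.
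He also uses a product of two general linear groups, with signed permutations,
in \cite{OSfin}, and our use of divisors is the counterpart of \cite{OS},
Theorem~5.2.1. The results of Section~\ref{s:alg} are known, and those of
Section~\ref{s:cycles} are forms of results of Beauville \cite{Bea86},
Deninger and Murre \cite{DM} and K\"unnemann \cite{Kun}. We prove all of them,
and no result of \cite{OS} is assumed. The simplification comes from the
direct construction in (1), from needing only the simplest case of
O'Sullivan's lifting lemma in (2), and above all from (3), which replaces both
the unique lifting theorem and Lemmas~6.2.2--6.2.4 of \cite{OS}. The results
taken from the literature are Schur--Weyl duality, Hilbert's finiteness
theorem, the Riemann--Roch theorem, and textbook facts on abelian varieties.

Section~\ref{s:alg} contains the commutative algebra and
Section~\ref{s:cycles} the geometry. The algebra $R$ is constructed in
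Section~\ref{s:inv}, and the Theorem is proved in Section~\ref{s:symdist}.

We fix a field $k$ of characteristic $0$, over which all tensor products are
taken. Modules over an algebraic group $G$ are rational, but may have infinite
dimension. A $G$-algebra is a commutative $k$-algebra on which $G$ acts
rationally by automorphisms. Numbered references to \cite{OS} are to the arXiv
version of August 2009.

\section{Equivariant algebras}\label{s:alg}

\emph{Here $G$ is a connected reductive group over $k$, and $R$ is a
$G$-algebra with $R^G = k$.}

\subsection{The simple quotient}\label{ss:simple}

The functor $(-)^G$ is exact, and there is a unique $G$-linear projection
$\rho:R \to k$. Put
\begin{equation}\label{e:J}
J = \{a \in R \mid \rho(aR) = 0\}, \qquad \ol R = R/J.
\end{equation}
Then $J$ is a proper $G$-ideal. It contains every proper $G$-ideal $I$, since
$\rho(I) = I^G = 0$. So $0$ and $\ol R$ are the only $G$-ideals of $\ol R$.
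By \eqref{e:J}, the formation of $J$ commutes with extension of $k$.

The first lemma is due to Magid (\cite{Mag}, Theorem~4.5). For the second, compare
\cite{OSfin}, Lemma~3.1.

\begin{lem}\label{l:homog}
Over some algebraically closed extension of $k$, the scheme $Z = \Spec \ol R$
becomes a homogeneous space $G/K$. In particular $\ol R$ is smooth and
finitely generated over $k$.
\end{lem}

\begin{proof}
After extending $k$, we may assume that it is algebraically closed and that
$Z$ has a $k$-point $z$, with stabiliser $K$. The orbit map of $z$ defines a
homomorphism $\ol R \to k[G]$, which is injective because its kernel is a
proper $G$-ideal. Now $\ol R$ is the directed union of its finitely generated
$G$-subalgebras $R'$, and $K$ is the intersection of the stabilisers of the
images $z'$ of $z$ in the $\Spec R'$. As $G$ is noetherian, we can choose $R'$
so that $z'$ has stabiliser $K$.

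Since $R' \subset k[G]$, the scheme $\Spec R'$ is a variety in which the orbit
$O \cong G/K$ of $z'$ is dense, and hence open. The ideal of the complement of
$O$ is a non-zero $G$-ideal of $R'$, so it generates the unit ideal of
$\ol R$. Thus $Z$ maps to $O$, and the composite $G/K \to Z \to O$ is an
isomorphism. Being a section of a separated morphism, $G/K \to Z$ is a closed
immersion. Its ideal is $0$ because $\ol R \to k[G]$ is injective.
\end{proof}

\begin{lem}\label{l:nil}
Suppose that $R$ is finitely generated. If $I$ is a proper $G$-ideal of $R$ and
$U$ is a finite-dimensional $G$-module, then $\Hom_G(U,I^n) = 0$ for large $n$.
\end{lem}

\begin{proof}
By Hilbert's theorem (\cite{PV}, Theorem~3.25), $\Hom_G(U,P)$ is a finite
$P^G$-module for every finitely generated $G$-algebra $P$. Take for $P$ the
Rees algebra $\bigoplus_{n \ge 0} I^n$. Then $P^G = k$, so that
$\bigoplus_n \Hom_G(U,I^n)$ is finite-dimensional.
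\end{proof}

\subsection{Equivariant sections}

For $R$ finitely generated and $k$ algebraically closed, the next result is a
consequence of Luna's slice theorem \cite{Lun}. In general it is the simplest
case of \cite{OS}, Lemma~4.4.4. We prove it in the way that idempotents are
lifted by iterating $e \mapsto 3e^2 - 2e^3$.

\begin{prop}\label{p:section}
The projection $R \to \ol R$ has a right inverse which is a homomorphism of
$G$-algebras.
\end{prop}

\begin{proof}
By Lemma~\ref{l:homog} we may write $\ol R = P/I$, where $P = \Sym E$ for a
finite-dimensional $G$-module $E$. Let $U \subset I$ be a finite-dimensional
$G$-submodule which generates $I$. For a linear map $h:E \to I$, let
$\varphi_h$ be the algebra endomorphism of $P$ with
$\varphi_h(e) = e + h(e)$ for $e \in E$, and let $\partial_h$ be the derivation
of $P$ extending $h$. By Taylor's formula, $\varphi_h(I) \subset I^2$ if and
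only if
\begin{equation}\label{e:newton}
\partial_h u \equiv -u \pmod{I^2} \qquad \text{for all $u \in U$}.
\end{equation}
Some $h$ has this property, because $P/I^2 \to P/I$ has a right inverse as a
homomorphism of algebras, by smoothness. Now \eqref{e:newton} asks that a
$G$-linear map $\Hom_k(E,I) \to \Hom_k(U,I/I^2)$ should send $h$ to a given
invariant element. It therefore still holds when $h$ is replaced by its
invariant component. We obtain an endomorphism $\varphi$ of the $G$-algebra
$P$ which is the identity modulo $I$ and has $\varphi(I) \subset I^2$.

Lift $E \to \ol R$ to a $G$-linear map $E \to R$, and extend it to an algebra
homomorphism $s:P \to R$. Each $s\varphi^n$ lifts $P \to \ol R$ and sends $U$
into $s(I)^{2^n}$. Since $s(I) \subset J$, Lemma~\ref{l:nil} applies to the
ideal $s(I)$ of $s(P)$, and shows that $s\varphi^n(U) = 0$ for large $n$. Then
$s\varphi^n$ factors through $\ol R$.
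\end{proof}

\section{Cycles on abelian schemes}\label{s:cycles}

\emph{From now on $S$ is a non-empty connected scheme of finite Krull
dimension which is separated, noetherian, excellent and regular. Abelian
schemes and their products are over $S$.}

\subsection{Chow rings}\label{ss:chow}

The rings $CH(X)_k = CH(X) \otimes_\Z k$ of the abelian schemes $X$ have
pullbacks and push forwards, which satisfy the projection and base change
formulas (\cite{Sou}; \cite{Ful}, Chapter~20). Fix graded ideals
$\sI(X) \subset CH(X)_k$ which are stable under pullback and push forward along
homomorphisms, with $1 \notin \sI(S)$, and put
\[
C(X) = CH(X)_k/\sI(X).
\]
The Theorem of the Introduction concerns the case where $S$ is the spectrum of
a field, $k = \Q$ and $\sI = 0$.

If $X$ has relative dimension $g$, write $\deg:C^g(X) \to C^0(S) = k$ for the
push forward. A cycle in $C^i(X)$ is \emph{numerically trivial} if its product
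with every element of $C^{g-i}(X)$ has degree $0$. The cycles with numerically
trivial homogeneous components form ideals which are stable under pullback and
push forward, and $\ol C(X)$ denotes the quotient. Numerical triviality can be
tested on any lift to $CH(X)_k$, or on the geometric generic fibre, and the
formation of $\ol C(X)$ commutes with extension of $k$. The spaces
$V_m(\alpha)$ and the symmetrically distinguished cycles in $C^i(X)$ are
defined as in the Introduction, with $C$ and $k$ in place of $CH(-)_\Q$
and~$\Q$.

Let $A$ have relative dimension $g$, and let $o_A \in C^g(A)$ be the class of
its zero section. Let $\sP$ be the Poincar\'e bundle on $A \times \widehat A$,
rigidified along both zero sections, and put $\ell = c_1(\sP)$. Then
\begin{equation}\label{e:fourier}
o_A = c \, \pr_{A*}(\ell^{2g}), \qquad c = (-1)^g/(2g)!.
\end{equation}
This is part of the Fourier inversion formula \cite{Bea83}, \cite{DM}. We
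recall why it holds over our base. As $S$ is normal, abelian schemes over $S$
are projective (\cite{Ray}, XI~1.4). The complex $R\pr_{A*}\sP$ is supported on
the zero section, and at the generic point of this section its cohomology has
length $1$ and lies in degree $g$ (\cite{Mum}, \S\S8 and~13). Its Chern
character is therefore $(-1)^g o_A$ plus terms of higher codimension. By the
Riemann--Roch theorem over a regular base (\cite{Sou}; \cite{Ful}, \S\S15.2
and~20.1), this Chern character is the product of $\pr_{A*}(e^\ell)$ with a
Todd class, which comes from $S$ and has constant term~$1$. Comparing terms of
codimension $g$ gives \eqref{e:fourier}.

For a homomorphism $f:X \to A$, the class $(f \times 1)^*\ell$ is additive in
$f$. So \eqref{e:fourier} shows that $f^*o_A$ is a polynomial in $f$: if
$f = \sum a_jf_j$ with fixed $f_j$, it is a polynomial function of the integers
$a_j$. The graph of $f$ has class
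\begin{equation}\label{e:graph}
[f] = (f \circ \pr_X - \pr_A)^*o_A,
\end{equation}
and
\begin{equation}\label{e:corr}
f^*y = \pr_{X*}([f] \cdot \pr_A^*y), \qquad f_*x = \pr_{A*}([f] \cdot \pr_X^*x).
\end{equation}
Hence \emph{the operators $f^*$ and $f_*$ are polynomials in $f$} in the same
sense.

\subsection{Weights}

A cycle $z$ on $A \times Y$ has \emph{weight $j$ in $A$} if
$(n_A \times 1)^*z = n^jz$ for every integer $n$. When $Y = S$ we simply say
that $z$ has weight $j$.

\begin{lem}\label{l:weights}
Let $A$ have relative dimension $g$. Then $C(A \times Y)$ is the direct sum of
its subspaces of weight $0,1,\dots,2g$ in $A$, and the component of $z$ of
weight $2g$ is $o_A \times \pr_{Y*}z$.
\end{lem}

\begin{proof}
We have $(n_A \times 1)^* = \sum_{j \ge 0} n^j\pi_j$ for finitely many non-zero
operators $\pi_j$. As the left side is multiplicative in $n$ and is the
identity for $n = 1$, the $\pi_j$ are orthogonal idempotents with sum~$1$. For
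$n \ne 0$ the map $n_A$ is finite and flat of degree $n^{2g}$, so the projection
formula gives $(n_A \times 1)_* = \sum_j n^{2g-j}\pi_j$. But the left side is a
polynomial in $n$. Hence $\pi_j = 0$ for $j > 2g$, and the formula holds also
for $n = 0$, when it reads $o_A \times \pr_{Y*}z = \pi_{2g}z$.
\end{proof}

It follows that $y \mapsto o_A \times y$ is a bijection from $C(Y)$ onto the
cycles of weight $2g$ in $A$, and that $\pr_{Y*}$ kills the other weights. The
projectors $\pi_j$ are linear combinations of the $(n_A \times 1)^*$. On a
product of several abelian schemes the gradings by weight in the factors are
compatible, and their sum is the grading by weight on the product. Weights add
under multiplication, and are preserved by pullback along homomorphisms. The
cycles of even weight are those which are \emph{symmetric}, that is, fixed by
$(-1)^*$. They form a subalgebra $C(X)^+$ of $C(X)$.

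\begin{lem}\label{l:num}
Let $x \in C^i(X)$ have weight $j$.
\begin{enumerate}
\item\label{i:wrong}
If $j \ne 2i$, then $x$ is numerically trivial.
\item\label{i:div}
If $i = 1$, $j \ge 2$ and $x$ is numerically trivial, then $x = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
Lifting $x$ to a cycle of the same weight, we reduce to the case where
$\sI = 0$, and then to the case where $k = \Q$. For \ref{i:wrong}, note that
$n_X^*$ acts as $n^{2i}$ on the \'etale cohomology in degree $2i$ of the
geometric generic fibre, so that the class of $x$ there is $0$. In
\ref{i:div}, the restriction to this fibre of some multiple of $x$ lies in
$\Pic^0$, on which $n_X^*$ acts as $n$ (\cite{Mum}, \S\S8 and~19). Hence $x$
vanishes on the generic fibre. Since $X \to S$ is smooth with connected fibres,
$x$ is then the pullback of a divisor class on $S$. So it has weight $0$ as
well as $j$.
\end{proof}

\begin{lem}\label{l:rigid}
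Let $A$ have relative dimension $g > 0$. A numerically trivial cycle
$z \in C^g(A \times A)$ of weight $(2g-1,j)$ with $j \ge 1$ is $0$.
\end{lem}

\begin{proof}
We indicate pullbacks by variables $a,a',b$ in $A$ and $u$ in $\widehat A$, and
push forwards along projections by integrals. The diagonal acts as the identity,
so by \eqref{e:fourier} and \eqref{e:graph}
\[
z(a,b) = c \int_u \int_{a'} (\ell(a,u) - \ell(a',u))^{2g} \, z(a',b).
\]
Expand the power. The class $\ell$ has weight $(1,1)$, and $\int_{a'}$ kills all
weights in $a'$ except $2g$, so only the term linear in $\ell(a',u)$
contributes. It thus suffices to show that
\[
y(u,b) = \int_{a'} \ell(a',u) \, z(a',b)
\]
is $0$. But $y$ is a numerically trivial element of $C^1(\widehat A \times A)$
of weight $1 + j \ge 2$, and Lemma~\ref{l:num}~\ref{i:div} applies.
\end{proof}

\subsection{Multilinear cycles}

Fix $A$ of relative dimension $g$, and let $T_n \subset C(A^n)$ be the space of
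cycles of weight $(1,\dots,1)$. The symmetric group $\fS_n$ acts on it by
permuting the factors. An element of $\Z^m$ defines a homomorphism $A^m \to A$,
so that $u = (u_1,\dots,u_n) \in (\Z^m)^n$ defines a homomorphism
$u:A^m \to A^n$. For $t \in T_n$, the cycle $u^*t$ is a polynomial in $u$ which
is homogeneous of degree $1$ in each $u_j$, and so is multilinear.

The following lemma expresses in terms of cycles K\"unnemann's description
\cite{Kun} of the motive of $A$. Its proof is the usual polarisation argument
for polynomial functors (\cite{Mac}, Chapter~I, Appendix~A). A subscript
$\fS_n$ denotes coinvariants.

\begin{lem}\label{l:polar}
The map $t \otimes u_1 \otimes \dots \otimes u_n \mapsto u^*t$ is an
isomorphism from $(T_n \otimes (k^m)^{\otimes n})_{\fS_n}$ to the subspace
$C(A^m)_n$ of cycles of weight $n$. If $n > 2g$, no non-zero element of $T_n$
is fixed by the subgroup $\fS_{2g+1}$ of $\fS_n$.
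\end{lem}

\begin{proof}
Given $n_1 + \dots + n_m = n$, divide the factors of $A^n$ into consecutive
blocks of these sizes, and put
$\fS' = \fS_{n_1} \times \dots \times \fS_{n_m}$. Let $d:A^m \to A^n$ be the
product of the diagonal maps of the blocks, and $s:A^n \to A^m$ the product of
their addition maps. The source of our map is the direct sum over all
$(n_1,\dots,n_m)$ of the spaces $T_n^{\fS'}$. It is to be shown that $d^*$ maps
$T_n^{\fS'}$ bijectively onto the cycles of weight $(n_1,\dots,n_m)$.

For such a cycle $x$, let $x^\flat \in T_n^{\fS'}$ be the component of $s^*x$ of
weight $(1,\dots,1)$. It is the coefficient of $a_1 \cdots a_n$ in
$a^*s^*x$, where $a$ is the endomorphism of $A^n$ which multiplies the $j$th
factor by the integer $a_j$. If $b_1,\dots,b_m$ are the sums of the $a_j$ over
the blocks, then
\[
d^*a^*s^*x = b_1^{n_1} \cdots b_m^{n_m} \, x,
\]
whence $d^*x^\flat = |\fS'| \, x$. Conversely, for $t \in T_n^{\fS'}$,
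expanding $a^*s^*d^*t$ by multilinearity gives
$(d^*t)^\flat = \sum_{\tau \in \fS'} \tau t = |\fS'| \, t$. This proves the
first statement. For the second, take $(n_1,\dots,n_m) = (2g+1,1,\dots,1)$ and
use Lemma~\ref{l:weights}.
\end{proof}

\section{Cycles as invariants}\label{s:inv}

\emph{Here $A$ is an abelian scheme of relative dimension $g > 0$.}

\subsection{The coefficient algebra}\label{ss:coeff}

We use Schur--Weyl duality in the following form (\cite{FH}, \S6). For a vector
space $E$ of dimension $d$, the permutation action defines a surjection
\[
k[\fS_n] \to \End_{GL(E)}(E^{\otimes n}) = \End_{SL(E)}(E^{\otimes n}).
\]
Its kernel is $0$ if $n \le d$, and is otherwise the ideal generated by the
antisymmetriser of $\fS_{d+1}$.

Let $H = k^{2g}$, with basis $(e_i)$, and put $G = SL(H)$ and
$\Lambda = \bigwedge H$. We give $H$ degree $1$ and identify
$\Lambda^{\otimes m}$ with the graded algebra $\bigwedge(H \otimes k^m)$. Write
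$\omega = e_1 \wedge \dots \wedge e_{2g}$, and let
$\int:\Lambda^{\otimes m} \to k$ be the coefficient of $\omega^{\otimes m}$. The
pairing $\int xy$ is perfect. A homomorphism $f:A^l \to A^m$ given by an integer
matrix defines a map $u \mapsto u \circ f$ from $\Z^m$ to $\Z^l$, and hence an
algebra homomorphism $f^*:\Lambda^{\otimes m} \to \Lambda^{\otimes l}$. We
identify $\Z$-graded $G$-modules with modules over
$\widetilde G = G \times \bG_m$.

\begin{prop}\label{p:dict}
There are a $\widetilde G$-algebra $R$ and isomorphisms of algebras
\[
\Phi:C(A^m)^+ \iso (R \otimes \Lambda^{\otimes m})^G, \qquad m \ge 0,
\]
which commute with pullback along integer matrices, send cycles of codimension
$i$ to elements of total degree $2i$, and send $o_A$ to $1 \otimes \omega$.
\end{prop}

\begin{proof}
Let $\fS_n$ act on $H^{\otimes n}$ and $(H^\vee)^{\otimes n}$ by permuting the
factors and multiplying by the sign. Put
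\[
B_n = (T_n \otimes (H^\vee)^{\otimes n})_{\fS_n}, \qquad
B = \bigoplus_{n \text{ even}} B_n,
\]
with the product
$[t \otimes \lambda] \cdot [t' \otimes \lambda'] =
[(t \times t') \otimes \lambda \otimes \lambda']$. It is commutative, because
interchanging two blocks of even length is an even permutation. The action of
$G$ on $H^\vee$ makes $B$ a $G$-algebra. We grade it by giving
$[t \otimes \lambda] \in B_n$ the degree $2i - n$ when $t$ has codimension $i$.

Let $(e_{\mathbf i})$ be the standard basis of $H^{\otimes n}$ and
$(e_{\mathbf i}^\vee)$ the dual basis, and consider the $\fS_n$-linear map
\[
T_n \to (B_n \otimes H^{\otimes n})^G = (T_n \otimes \End_G(H^{\otimes n}))_{\fS_n},
\qquad
t \mapsto \sum_{\mathbf i} [t \otimes e_{\mathbf i}^\vee] \otimes e_{\mathbf i}.
\]
By Schur--Weyl duality it identifies its target with $T_n/\mathfrak aT_n$,
where $\mathfrak a$ is the kernel of $k[\fS_n] \to \End(H^{\otimes n})$. Because
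of the sign in our action, $\mathfrak a$ is $0$ or is generated by the
\emph{symmetriser} of $\fS_{2g+1}$. Hence $\mathfrak aT_n = 0$ by
Lemma~\ref{l:polar}, and the map is bijective. Tensor it with
$(k^m)^{\otimes n}$ and take coinvariants. By Lemma~\ref{l:polar} again, we
obtain for even $n$ an isomorphism
\[
\Psi:C(A^m)_n \iso (B_n \otimes {\textstyle\bigwedge^n}(H \otimes k^m))^G,
\]
given by
\begin{equation}\label{e:Psi}
\Psi(u^*t) = \sum_{\mathbf i} [t \otimes e_{\mathbf i}^\vee] \otimes
(e_{i_1} \otimes u_1) \wedge \dots \wedge (e_{i_n} \otimes u_n).
\end{equation}
This formula shows that $\Psi$ commutes with pullback along integer matrices and
doubles degrees. It is multiplicative because
$u^*t \cdot u'^*t' = (u,u')^*(t \times t')$.

We have $\Psi(o_A) = \nu \otimes \omega$ for some $\nu \in B_{2g}^G$ of degree
$0$. Define
\[
R = B/(\nu - 1)B,
\]
and let $\Phi$ be $\Psi$ followed by the projection from $B$ to $R$. It remains
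to see that $\Phi$ is bijective. Let $U = \bigwedge^n(H \otimes k^m)$. If $n$ is
odd then $(R \otimes U)^G = 0$, since $-1 \in G$ acts trivially on $R$. If $n$
is even, the action of the centre of $G$ shows that
\[
(B \otimes U)^G = \bigoplus_{r \in \Z} M_r, \qquad
M_r = (B_{n+2gr} \otimes U)^G.
\]
The space $(R \otimes U)^G$ is the cokernel of $\nu - 1$ on this sum, which is
the direct limit of the $M_r$ under multiplication by $\nu$. For $r \ge 0$, the
map $\nu^r:M_0 \to M_r$ corresponds under $\Psi$ to the map
$x \mapsto x \times o_{A^r}$ from $C(A^m)_n$ to the cycles of weight $(n,2gr)$
on $A^m \times A^r$. It is bijective by Lemma~\ref{l:weights}. So the limit is
$M_0$, as required.
\end{proof}

We identify symmetric cycles with their images under $\Phi$. The weight then
corresponds to the grading of $\Lambda$, and by Lemma~\ref{l:weights} the map
$\deg$ corresponds to $\int$. Taking $m = 0$ gives
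$R^{\widetilde G} = C^0(S) = k$. Thus Section~\ref{s:alg} applies to
$\widetilde G$ and $R$, and we have $\rho$, $J$ and $\ol R$ as in
\ref{ss:simple}.

\begin{lem}\label{l:numJ}
A symmetric cycle on $A^m$ is numerically trivial if and only if it lies in
$J \otimes \Lambda^{\otimes m}$, and
$\ol C(A^m) = (\ol R \otimes \Lambda^{\otimes m})^G$. The algebra $\ol R$ is
concentrated in degree $0$.
\end{lem}

\begin{proof}
The pairing $\rho(\int xy)$ on $R \otimes \Lambda^{\otimes m}$ has kernel
$J \otimes \Lambda^{\otimes m}$. It is $G$-invariant, and pairs degree $d$ with
degree $2gm - d$. So a symmetric cycle $x$ of codimension $i$ lies in the kernel
if and only if it is orthogonal to the invariant elements $y$ of degree
$2gm - 2i$. These are the symmetric cycles of complementary codimension, and for
them $\rho(\int xy) = \deg(xy)$. Since cycles of odd weight are numerically
trivial, the first sentence follows. If $t \in T_n$ has codimension $i$, with
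$n$ even and $n \ne 2i$, then $t$ is numerically trivial. By \eqref{e:Psi} with
$u$ the identity, the images in $R$ of the $[t \otimes e_{\mathbf i}^\vee]$ then
lie in $J$. They span the part of $R$ of non-zero degree.
\end{proof}

\subsection{Derivations and covariants}

Write $\Lambda = \Lambda^+ \oplus \Lambda^-$ for the decomposition by parity,
and put
\[
\Gamma = GL(\Lambda^+) \times GL(\Lambda^-), \qquad
W = \Lambda \oplus \Lambda^{\otimes 2} \oplus \Lambda^{\otimes 3}.
\]
The group $G$ acts on $W$ through $\Gamma$. Let $\fd \subset \Lie \Gamma$ be the
space of derivations of $\Lambda$ which preserve parity. Restriction to $H$
identifies it with the graded $G$-module $H^\vee \otimes \Lambda^-$.

\begin{lem}\label{l:noder}
We have $(J \otimes \fd)^{\widetilde G} = 0$.
\end{lem}

\begin{proof}
The $G$-module $H^\vee$ is $\bigwedge^{2g-1}H$ with its degree lowered by $2g$.
So the space in question is the sum over odd $j$ of the parts of degree $2g$ of
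$(J \otimes \bigwedge^{2g-1}H \otimes \bigwedge^jH)^G$. By Lemma~\ref{l:numJ}
these consist of numerically trivial cycles in $C^g(A^2)$ of weight $(2g-1,j)$,
which vanish by Lemma~\ref{l:rigid}.
\end{proof}

The small diagonal of $A^m$ is the pullback of
$o_{A^{m-1}} = \omega^{\otimes(m-1)}$ along the map with components
$\pr_j - \pr_1$ for $j \ge 2$. Its class $\delta_m$ therefore lies in
$\Lambda^{\otimes m} \subset R \otimes \Lambda^{\otimes m}$. For
$x_1,\dots,x_m$ in $\Lambda$ we have the familiar formula
\begin{equation}\label{e:diag}
\int \delta_m \cdot (x_1 \otimes \dots \otimes x_m) = \int x_1 \cdots x_m.
\end{equation}
Indeed, pullback along the automorphism
$(\pr_1,\pr_2 + \pr_1,\dots,\pr_m + \pr_1)$ of $A^m$ preserves $\int$. It sends
$\delta_m$ to $1 \otimes \omega^{\otimes(m-1)}$, and
$x_1 \otimes \dots \otimes x_m$ to
$x_1 \cdots x_m \otimes 1 \otimes \dots \otimes 1$ plus terms killed by
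$1 \otimes \omega^{\otimes(m-1)}$.

\begin{lem}\label{l:stab}
If $\xi \in \Lie \Gamma$ kills $\delta_2$ and $\delta_3$, then $\xi \in \fd$.
\end{lem}

\begin{proof}
Define $\xi^\dagger$ by $\int \xi(x)y = \int x\xi^\dagger(y)$. Both $\xi$ and
$\xi^\dagger$ preserve parity, so their actions on $\Lambda^{\otimes m}$ by the
Leibniz rule are also adjoint. By \eqref{e:diag}, the condition
$\xi\delta_m = 0$ thus means that
\[
\sum_{j=1}^m \int x_1 \cdots \xi^\dagger(x_j) \cdots x_m = 0
\]
for all $x_1,\dots,x_m$. The case $m = 2$ gives $\xi^\dagger = -\xi$. The case
$m = 3$ then gives
$\int (\xi(x)y + x\xi(y))z = -\int xy\,\xi(z) = \int \xi(xy)z$ for all $x,y,z$.
\end{proof}

A \emph{covariant of order $m$} is a $\Gamma$-equivariant polynomial map
$F:W \to \Lambda^{\otimes m}$. Since $R$ is commutative, $F$ can be evaluated on
$R \otimes W$. The next lemma is the link between invariant theory and the
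definition of symmetrically distinguished cycles.

\begin{lem}\label{l:cov}
If $\alpha \in C^i(A)$ is symmetric and $F$ is a covariant of order $m$, then
$F(\alpha,\delta_2,\delta_3)$ lies in $V_m(\alpha)$.
\end{lem}

\begin{proof}
We may assume that $F$ is homogeneous of degrees $a,b,c$ in its three
arguments. By polarisation,
$F(x,y,z) = L(x^{\otimes a} \otimes y^{\otimes b} \otimes z^{\otimes c})$ for a
$\Gamma$-linear map $L:\Lambda^{\otimes(a+2b+3c)} \to \Lambda^{\otimes m}$. The
action of the scalars in $\Gamma$ shows that $L = 0$ unless $a + 2b + 3c = m$,
which we now assume.

The $\Gamma$-module $\Lambda^{\otimes m}$ is the sum of the $2^m$ modules
$\Lambda^\pm \otimes \dots \otimes \Lambda^\pm$. By Schur--Weyl duality for the
two factors of $\Gamma$, every $\Gamma$-linear map from one of these summands to
another is a linear combination of permutations of the factors. The projectors
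onto the summands are linear combinations of pullbacks along the automorphisms
$(\pm 1,\dots,\pm 1)$ of $A^m$, and pullback along a permutation of the factors
of $A^m$ acts on each summand as a permutation, up to sign. Hence $L$ is a
linear combination of maps $w^*$, where $w$ is a signed permutation of the
factors of $A^m$. Finally,
\begin{equation}\label{e:small}
w^*(\alpha^{\times a} \times \delta_2^{\times b} \times \delta_3^{\times c})
= p_*(\alpha^{\times a} \times 1^{\times(b+c)}),
\end{equation}
where $p:A^{a+b+c} \to A^m$ is a product of identities and diagonal maps
followed by $w^{-1}$. This cycle lies in $V_m(\alpha)$.
\end{proof}

\section{Symmetrically distinguished cycles}\label{s:symdist}

\subsection{Existence}

Let $\sA$ be a class of abelian schemes which contains $S$ and is stable under
products. By a \emph{splitting} on $\sA$ we mean a family of graded subalgebras
$D(X) \subset C(X)$, for $X$ in $\sA$, each mapping bijectively onto
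$\ol C(X)$, which is stable under pullback along the projections of the
products $X \times Y$ and along their endomorphisms $n_X \times 1_Y$.

\begin{lem}\label{l:funct}
A splitting on $\sA$ is stable under pullback and push forward along all
homomorphisms between members of $\sA$.
\end{lem}

\begin{proof}
The subalgebra $D(X \times Y)$ is stable under the projectors for the weight in
$X$. It follows that $D(X)$ contains every $\theta \in C^1(X)$ of weight $2$.
For $\theta$ is numerically equivalent to an element of $D(X)$, hence to the
component of weight $2$ of that element, and so equals this component by
Lemma~\ref{l:num}~\ref{i:div}.

Let $Y$ in $\sA$ have relative dimension $g$. Extend an ample divisor from its
generic fibre to $Y$, and let $\theta$ be the component of weight $2$ of the
resulting class. Then $\deg(\theta^g) \ne 0$ by Lemma~\ref{l:num}~\ref{i:wrong},
and $\theta^g = \deg(\theta^g)\,o_Y$ by Lemma~\ref{l:weights}. For any
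homomorphism $h:X \to Y$ in $\sA$, the cycle $h^*o_Y$ is thus a multiple of
$(h^*\theta)^g$, and lies in $D(X)$. In particular the splitting contains the
classes of zero sections and, by \eqref{e:graph}, of graphs and their
transposes.

By \eqref{e:corr}, it remains to show that $\pr_{Y*}z \in D(Y)$ when
$z \in D(X \times Y)$. Let $y \in D(Y)$ be numerically equivalent to
$\pr_{Y*}z$. Both $o_X \times y$ and $o_X \times \pr_{Y*}z$ lie in
$D(X \times Y)$, the second by Lemma~\ref{l:weights}. They are numerically
equivalent, and hence equal. So $\pr_{Y*}z = y$.
\end{proof}

\begin{thm}\label{t:exist}
For every abelian scheme $A$, there is a splitting $D$ on the class $\sA$ of
direct factors of powers of $A$. For $X$ in $\sA$, the homogeneous elements of
$D(X)$ are symmetrically distinguished.
\end{thm}

\begin{proof}
If $A = S$, take $D(S) = k$. Otherwise let $R$ be as in
Proposition~\ref{p:dict}, and let $\sigma:\ol R \to R$ be a
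$\widetilde G$-equivariant right inverse as in Proposition~\ref{p:section}. By
Lemma~\ref{l:numJ}, the subalgebras
\[
D(A^m) = (\sigma(\ol R) \otimes \Lambda^{\otimes m})^G
\]
form a splitting on the powers of $A$. By Lemma~\ref{l:funct}, they are stable
under pullback along all homomorphisms between these powers.

For $X$ in $\sA$, choose homomorphisms $\iota:X \to A^m$ and $q:A^m \to X$ with
$q\iota = 1$, and put $D(X) = \iota^*D(A^m)$. If $f:X' \to X$ is a homomorphism
and $\iota',q'$ are chosen for $X'$, then
$f^*\iota^* = \iota'^*(\iota fq')^*$. So $f^*D(X) \subset D(X')$, and in
particular $D(X)$ is independent of the choices. The map $D(X) \to \ol C(X)$ is
surjective because $\iota^*$ is, and injective because $q^*$ embeds $D(X)$ into
$D(A^m)$. Thus $D$ is a splitting on $\sA$.

If $\alpha \in D(X)$ is homogeneous, Lemma~\ref{l:funct} gives
$V_m(\alpha) \subset D(X^m)$, and $D(X^m)$ contains no non-zero numerically
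trivial cycle.
\end{proof}

\subsection{Uniqueness}

\begin{thm}\label{t:unique}
Two numerically equivalent symmetrically distinguished cycles in $C^i(A)$ are
equal.
\end{thm}

\begin{proof}
If $A = S$, a symmetrically distinguished $\alpha \in C^i(S)$ with $i > 0$ is a
numerically trivial element of $V_1(\alpha)$, and so is $0$, while
$C^0(S) = \ol C{}^0(S)$. Suppose then that $g > 0$, and use the notation of
Section~\ref{s:inv}. Extension of $k$ preserves symmetrically distinguished
cycles and commutes with the construction of $R$. By Lemma~\ref{l:homog}, we may
therefore assume that $k$ is algebraically closed and that $Z = \Spec \ol R$ is
homogeneous under $\widetilde G$. It is then homogeneous under $G$, since
$\ol R$ has degree $0$. Use Proposition~\ref{p:section} to regard $\ol R$ as a
$\widetilde G$-subalgebra of $R$, so that $R = \ol R \oplus J$.

Let $\alpha \in C^i(A)$ be symmetrically distinguished. Its part of odd weight
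$\frac12(\alpha - (-1)_*\alpha)$ is numerically trivial and lies in
$V_1(\alpha)$, so $\alpha$ is symmetric. Write
\[
\alpha = \beta + \varepsilon, \qquad
\beta \in (\ol R \otimes \Lambda)^G, \quad \varepsilon \in (J \otimes \Lambda)^G,
\]
with $\beta$ and $\varepsilon$ of degree $2i$. As $\beta$ depends only on the
numerical class of $\alpha$, it suffices to prove that $\varepsilon = 0$.

We first find equations satisfied by $\alpha$. The element
$t = (\beta,\delta_2,\delta_3)$ of $(\ol R \otimes W)^G$ is a $G$-equivariant
morphism $Z \to W$, so its image lies in a single $\Gamma$-orbit $O$. Let
$\mathfrak o \subset k[W]$ be the ideal of functions vanishing on $O$. We claim
that
\begin{equation}\label{e:orbit}
f(\alpha,\delta_2,\delta_3) = 0 = f(\beta,\delta_2,\delta_3)
\qquad \text{for all $f \in \mathfrak o$}.
\end{equation}
The second equality holds because $Z$ is reduced. For the first, note that every
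irreducible $\Gamma$-submodule of $k[W]$ is a quotient of some
$(\Lambda^{\otimes m})^\vee$. So $\mathfrak o$ is spanned by the coordinates of
the covariants $F$ which vanish on $O$. For such an $F$, the cycle
$F(\alpha,\delta_2,\delta_3)$ lies in $V_m(\alpha)$ by Lemma~\ref{l:cov}. Modulo
$J$ it is $F(t) = 0$, so it is numerically trivial by Lemma~\ref{l:numJ}. It is
therefore $0$, which proves \eqref{e:orbit}.

Let $R' \subset R$ be the subalgebra generated by $\ol R$ and the coordinates of
$\varepsilon$, and put $I = J \cap R'$. Then $R'$ is a finitely generated
$\widetilde G$-algebra with $R'/I = \ol R$. By Lemma~\ref{l:nil}, it is enough
to show that $\varepsilon \in I^n \otimes \Lambda$ for every $n \ge 1$. This
holds for $n = 1$. Assume it for some $n$, put $N = I^n/I^{n+1}$, and let
$\varepsilon_n$ be the image of $\varepsilon$ in $N \otimes \Lambda$. We must
show that $\varepsilon_n = 0$. Consider the map
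\[
\psi:N \otimes \fd \to N \otimes \Lambda, \qquad
a \otimes \xi \mapsto a \cdot \xi(\beta),
\]
of finite $\ol R$-modules. It is $G$-equivariant and raises degrees by $2i$.

By \eqref{e:orbit} and Taylor's formula, $df_t(\varepsilon_n,0,0) = 0$ in $N$
for every $f \in \mathfrak o$. Let $z$ be a $k$-point of $Z$, and denote fibres
at $z$ by $(z)$. The orbit $O$ is open in its closure, so the common kernel of
the $df_{t(z)}$ is the tangent space $(\Lie \Gamma) \cdot t(z)$ of $O$. Hence
\[
(\varepsilon_n(z),0,0) \in N(z) \otimes (\Lie \Gamma) \cdot t(z).
\]
By Lemma~\ref{l:stab}, a vector
$\xi \cdot t(z) = (\xi\beta(z),\xi\delta_2,\xi\delta_3)$ whose last two entries
vanish has $\xi \in \fd$. Expanding in a basis of $N(z)$, we see that
$\varepsilon_n(z)$ lies in the image of $\psi(z)$. So the image of
$\varepsilon_n$ in the cokernel of $\psi$ vanishes in every fibre. This cokernel
is an equivariant coherent sheaf on a homogeneous space, and is therefore
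locally free. Thus $\varepsilon_n$ lies in the image of $\psi$.

Since $\varepsilon_n$ is $G$-invariant of degree $2i$, it is the image of an
element of $(N \otimes \fd)^{\widetilde G}$. But this space is a quotient of
$(I^n \otimes \fd)^{\widetilde G} \subset (J \otimes \fd)^{\widetilde G}$, which
is $0$ by Lemma~\ref{l:noder}. Hence $\varepsilon_n = 0$.
\end{proof}

The following statement contains the Theorem of the Introduction.

\begin{cor}\label{c:main}
For every abelian scheme $A$, the symmetrically distinguished cycles in the
$C^i(A)$ are the homogeneous elements of a graded subalgebra of $C(A)$ which
maps bijectively onto $\ol C(A)$. These subalgebras are stable under pullback
and push forward along homomorphisms. They define the only family of graded
algebra homomorphisms $\ol C(A) \to C(A)$ which are right inverse to the
projections and commute with these operations.
\end{cor}

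\begin{proof}
Let $f:A \to A'$ be a homomorphism, and let $D$ be the splitting given by
Theorem~\ref{t:exist} for $A \times A'$. Every numerical class of codimension
$i$ on $A$ has a representative in $D(A)$, which is symmetrically distinguished,
and by Theorem~\ref{t:unique} it has no other symmetrically distinguished
representative. So the homogeneous elements of $D(A)$ are exactly the
symmetrically distinguished cycles on $A$, and likewise for $A'$. By
Lemma~\ref{l:funct} they are preserved by $f^*$ and $f_*$. Finally, the images of
any family of right inverses as in the statement contain, with a homogeneous
$\alpha$, all the $V_m(\alpha)$. Such an $\alpha$ is thus symmetrically
distinguished, and is determined by its numerical class.
\end{proof}

\subsection{Concluding remarks}

The proof of Theorem~\ref{t:unique} uses only the subspace of $V_m(\alpha)$
spanned by the cycles \eqref{e:small}. Consequently $\alpha$ is symmetrically
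distinguished as soon as none of these subspaces contains a non-zero
numerically trivial cycle. It is not necessary to test the powers $\alpha^r$
with $r \ge 2$, or push forwards of $\alpha$ along diagonals.

The argument does not answer Beauville's question. For all powers of $A$ at
once, that question asks whether the component of degree $0$ of $J$ vanishes.
We have needed only the much weaker vanishing in Lemma~\ref{l:noder}, which
reduces to a statement about divisors.

\end{document}
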